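# Asymptotic stability of hydrostatic balance in the whole space with a single dissipative term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linearly stratified rest state of the Boussinesq equations is asymptotically stable under small, smooth, integrable perturbations when only one of the two equations is dissipative. On $\mathbb R^2$, horizontal viscosity alone suffices, and so does horizontal thermal diffusion alone. On $\mathbb R^3$, horizontal viscosity alone suffices. We also cover full viscosity without thermal diffusion in both dimensions. In every case we find the sharp $L^2$ decay rate and the asymptotic profile.

## 1. Introduction

Let $d=n+1\in\{2,3\}$. Write points as $(x,z)\in\mathbb R^n\times\mathbb R$, frequencies as $\xi=(k,\eta)$, and the velocity as $u=(v,w)$. A perturbation $U=(u,\theta)$ of the fluid at rest with temperature $z$ solves

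$$
\begin{aligned}
&\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta_xu+\mu\partial_z^2u+\theta e_d,\qquad \operatorname{div}u=0,\\
&\partial_t\theta+u\cdot\nabla\theta+w=\kappa\Delta_x\theta,
\end{aligned}\tag{1}
$$

where $\nu,\mu,\kappa\ge0$.

### Previous results

The whole-space stability theorems for directional dissipation that I know of use dissipation in both equations.

* **The plane.** For horizontal viscosity together with horizontal diffusion, Dong, Wu, Xu and Zhu [4] proved stability on $\mathbb T\times\mathbb R$ and recorded the problem on $\mathbb R^2$ as open. Wu, Yan and Zhu [17] proved stability on $\mathbb R^2$ for $\nu=\kappa=1$, $\mu=0$ and small data in $H^{14}\cap W^{3,1}$. Their $L^2$ decay rate is $t^{-1/8-1/120}$. Vertical viscosity combined with horizontal or vertical diffusion is treated in [1] and [6], respectively.
* **Three dimensions.** For horizontal viscosity and horizontal diffusion, see Ji–Yan–Wu [11] and Fujii–Li [7]. Yu, Zhong and Zhu [18] weakened the diffusion to $\kappa\partial_{x_1}^2$ with $\kappa>0$.
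* **No thermal diffusion.** With full viscosity, stability and large-time behavior have been studied on bounded domains [3], the torus [16] and strips [5, 10].

Danchin and Paicu [2] proved global existence in the plane, without the stratified background, for horizontal viscosity alone and for horizontal diffusion alone.

### Results

We consider three cases.

* **I.** $d=2$, $\mu=0$, $\nu+\kappa>0$.
* **II.** $d=2$, $\nu>0$, $\mu>0$, $\kappa\ge0$.
* **III.** $d=3$, $\nu>0$, $\mu\ge0$, $\kappa\ge0$.

**Theorem 1.** *Assume I, II or III, and let $r\ge3$ be an integer. There are $N=N(r)$ and $\varepsilon_0,C>0$ with the following property. If $\operatorname{div}u_0=0$ and*
$$\varepsilon:=\|U_0\|_{H^N}+\|U_0\|_{W^{N,1}}\le\varepsilon_0,$$
*then (1) has a unique solution $U\in C([0,\infty);H^N)$, and*
$$\|\nabla_x^jU(t)\|_{H^r}\le C\varepsilon(1+t)^{-\frac n4-\frac j2}\quad(0\le j\le3),\qquad \|U(t)\|_{L^\infty}\le C\varepsilon(1+t)^{-\frac n2}.$$
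*If $d=2$, then also*
$$\|v(t)\|_{L^\infty}+(1+t)^{\frac12}\|w(t)\|_{L^\infty}\le C\varepsilon(1+t)^{-\frac12-\frac1{30}}.$$

For $f=v,\theta$, define
$$\mathcal M_f(z)=\int f_0\,dx-\partial_z\int_0^\infty\!\!\int wf\,dx\,dt,\qquad \mathcal M=(\mathcal M_v,0,\mathcal M_\theta).$$
Let $K(t,\xi)$ be the explicit multiplier defined in Section 3. In Case I it is the linearized flow with both $\nu$ and $\kappa$ replaced by $(\nu+\kappa)/2$. Set
$$\widehat U_\infty(t,\xi)=\begin{cases}K(t,\xi)\widehat{\mathcal M}(\eta),&\mu=0,\\[2pt] e^{-t|k|^2(\kappa+\mu^{-1}\eta^{-4})}\big(0,0,\widehat{\mathcal M}_\theta(\eta)\big),&\mu>0.\end{cases}$$

**Theorem 2.** *The solution in Theorem 1 satisfies $t^{n/4}\|U(t)-U_\infty(t)\|_{L^2}\to0$. The limit*
$$L=\lim_{t\to\infty}t^{n/4}\|U(t)\|_{L^2}$$
*exists, and $L>0$ whenever $\int_{\mathbb R^d}\theta_0\ne0$. In Case I, $L=(4\pi(\nu+\kappa))^{-1/4}\|\mathcal M\|_{L^2(\mathbb R)}$.*

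To my knowledge these are the first nonlinear asymptotic stability results for:

1. $\mathbb R^2$ with horizontal viscosity only;
2. $\mathbb R^2$ with horizontal thermal diffusion only;
3. $\mathbb R^3$ with horizontal viscosity only;
4. $\mathbb R^2$ and $\mathbb R^3$ with full viscosity and no thermal diffusion.

For $\nu=\kappa$ and sufficiently smooth data, they also improve the $L^2$ rate of [17] to the sharp rate $t^{-1/4}$.

Unlike [17, 18], we lose derivatives. The uniform bound holds in $H^r$, while the $H^N$ norm is only shown to grow at most polynomially. Our $N$ is very large and has not been optimized.

### Method

The linear analysis follows Fukuda and Hirayama's treatment [8] of the KP–Burgers equation, which builds on Molinet [13]. They replace the propagator $S$ by a kernel $K$ that keeps the dissipation in $x$ and the transverse dispersion, and drops a phase that is cubic in $k$. The transverse oscillatory integral, at fixed $k$, gives extra decay. A mass corrected by the nonlinearity then gives the lower bound.

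In Case I, the mismatch $\nu-\kappa$ produces just such a cubic phase, of size $t|k|^3|\xi|$. Dropping it leaves a heat kernel times the gravity-wave group. That product was estimated in $L^4$ in [17].

The new obstacle is at high frequency. When one equation has no dissipation, the damping rate can tend to zero as $|\xi|\to\infty$, and the available bound on the shear $\partial_zv$ is not integrable in time. In Case I we use two energy levels, in the spirit of Guo and Tice [9]. The top level uses the derivatives $(\partial_x,(1+t)^{-1/2}\partial_z)$, in which the velocity gradient is integrable in time. This confines the horizontal frequencies. A Shizuta–Kawashima cross term [14] then controls the shear at a lower level.

## 2. Notation and standard tools

Put $T=1+t$, $\rho=\rho(t)=T^{1/2}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The $L^2(\mathbb R^d)$ norm is $\|\cdot\|$. Implicit constants depend only on $\nu,\mu,\kappa,r$. Fix
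$$J=r+30,\qquad s=1442(J+1),\qquad N=31s+60.$$

Let $\tilde f(k,z)=\int e^{-ik\cdot x}f\,dx$, and let $\hat f$ be the full Fourier transform, normalized in the same way. Define the following functions of $k$:
$$[f]_{j,p}(k)=\sum_{|\alpha|\le j}\big\|\widetilde{\partial^\alpha f}(k,\cdot)\big\|_{L^p(\mathbb R)}.$$
Then $[f]_{j,2}\simeq\|\langle\xi\rangle^j\hat f\|_{L^2_\eta}$. Sobolev embedding in $z$ and Hölder's inequality give
$$[f]_{j,q}\lesssim[f]_{j+1,p},\qquad \|f\|_{W^{j,\infty}}\lesssim\int[f]_{j+1,p}\,dk,\qquad [fg]_{j,p}\lesssim[f]_{j,p_1}*[g]_{j,p_2},\tag{2}$$
for $p\le q$ and $1/p=1/p_1+1/p_2$.

We use three standard results.

**Moser inequalities** [12, Ch. 3]. For $|\alpha|=j$, with $j\ge1$ in the second line,
$$
\begin{aligned}
\|\partial^\alpha(fg)\|&\lesssim\|f\|_\infty\|\nabla^jg\|+\|\nabla^jf\|\,\|g\|_\infty,\\
\|\partial^\alpha(fg)-f\partial^\alpha g\|&\lesssim\|\nabla f\|_\infty\|\nabla^{j-1}g\|+\|\nabla^jf\|\,\|g\|_\infty.
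\end{aligned}\tag{3}
$$

**Van der Corput's lemma** [15, Ch. VIII]. If $\psi$ is real and $|\psi^{(j)}|\ge X$ on an interval, with $j\ge2$, then on that interval
$$\Big|\int e^{i\psi}A\Big|\lesssim X^{-1/j}\big(\|A\|_\infty+\|A'\|_1\big).$$

**Local theory.** The energy method of [12, Ch. 3] gives a unique local solution of (1) in $C_tH^N$. It continues as long as its $H^N$ norm stays bounded. The energy identities below are justified by the usual mollification.

## 3. Linear estimates

For $k\ne0$ put
$$a=\nu|k|^2+\mu\eta^2,\quad b=\kappa|k|^2,\quad h=\frac{a+b}2,\quad\beta=\frac{b-a}2,\quad\Lambda=\frac{|k|}{|\xi|}.$$
Note that $|\beta|\le h$. The Leray projection $\mathbb P$ sends $e_d$ to $\Lambda\mathbf e$, where
$$\mathbf e=|\xi|^{-1}(-\eta k/|k|,\,|k|)$$
is a unit vector. Write a divergence-free field as $\hat u=q\mathbf e+\hat u^\circ$ with $\hat u^\circ\perp\mathbf e$. Then $\hat w=\Lambda q$, and $\hat u^\circ=0$ if $d=2$. The linearized system is
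$$\partial_t\hat u^\circ=-a\hat u^\circ,\qquad\partial_t\binom q{\hat\theta}=(-h+B)\binom q{\hat\theta},\qquad B=\begin{pmatrix}\beta&\Lambda\\-\Lambda&-\beta\end{pmatrix}.$$

Let $S(t)$ be its solution operator, preceded by $\mathbb P$ on the velocity. Define $K(t)$ in the same way, with $B$ replaced by
$$B_0=\begin{pmatrix}0&\Lambda\\-\Lambda&0\end{pmatrix}.$$

Let $\Pi_w$ select the component $w$. Let $\Pi$ be the identity in Case I and the projection onto the velocity in Case II. Write
$$G=\exp\big(-ct|k|^2\langle\xi\rangle^{-4}\big),$$
where $c>0$ may decrease from line to line. In all three cases,
$$\min(h,\Lambda^2/h)\gtrsim|k|^2\langle\xi\rangle^{-4},\qquad G\lesssim\langle\xi\rangle^{21}\langle\rho k\rangle^{-7}.\tag{4}$$

**Lemma 3.** *The symbols satisfy the following bounds.*

1. *$|S|\le1$ and $|S|+|K|\lesssim G$.*
2. *If $|\beta|\le\Lambda/2$, then $|S-K|\lesssim(h/\Lambda)e^{-th/2}$.*
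3. *In Case II, $\sqrt t\,|\xi|\,|\Pi S|\lesssim G$.*
4. *If $d=2$ and $t\ge1$, then $\langle\sqrt t\,\eta\rangle|\Pi(S-K)|+t|\Pi_w(S-K)|\lesssim\langle\xi\rangle^4G$.*

*Proof.* **Part 1.** The energy identity gives $|S|\le1$. With $\Gamma^2=\beta^2-\Lambda^2$,
$$e^{tB}=\cosh t\Gamma+B\,\Gamma^{-1}\sinh t\Gamma.$$

* If $|\beta|\le\Lambda/2$, then $|e^{tB}|\lesssim1$.
* If $\Lambda/2\le|\beta|\le2\Lambda$, then $|e^{tB}|\le(1+3th)e^{\sqrt3\,th/2}$.
* If $|\beta|\ge2\Lambda$, then $|e^{tB}|\lesssim e^{t\Gamma}$ with $0<\Gamma\le h-\Lambda^2/(2h)$.

Hence
$$|e^{t(-h+B)}|\lesssim e^{-ct\min(h,\Lambda^2/h)}.\tag{5}$$
Also, $e^{tB_0}$ is a rotation, and $\hat u^\circ$ occurs only in Case III, where $\nu>0$. Now use (4).

**Part 2.** Put $\Omega=(\Lambda^2-\beta^2)^{1/2}$, so that $e^{tB}=\cos t\Omega+(B/\Omega)\sin t\Omega$. We have $|\Omega-\Lambda|\le\beta^2/\Lambda$ and $|B/\Omega-B_0/\Lambda|\lesssim|\beta|/\Lambda$. Therefore
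$$|e^{tB}-e^{tB_0}|\lesssim(h/\Lambda)(1+th).$$

**Part 3.** Here $a\simeq h\simeq|\xi|^2$. If $\Lambda\ge2h$, use (5). If $\Lambda\le2h$, insert (5) into
$$q(t)=e^{-at}q(0)+\Lambda\int_0^te^{-a(t-\tau)}\hat\theta(\tau)\,d\tau.$$
Taking $c$ so small that $c\Lambda^2/h\le a/2$, we get
$$|\Pi S|\lesssim e^{-at}+(\Lambda/h)e^{-ct\Lambda^2/h}.\tag{6}$$
Multiply by $\sqrt{th}$ and use (4).

**Part 4.** In Case I, parts 1 and 2 give $|S-K|\lesssim(h/\Lambda)G$ everywhere, since $h/\Lambda>1/2$ when $|\beta|>\Lambda/2$. Here $h\simeq k^2$ and $h/\Lambda\simeq|k||\xi|$, and $\Pi_w$ contributes a factor $\Lambda$. The two terms are therefore bounded by $\sqrt t\,|k|\langle\xi\rangle^2G$ and $tk^2G$. Both are $\lesssim\langle\xi\rangle^4G$.

In Case II, the first term is bounded using parts 1 and 3 and $|K|\le e^{-th}$. For the second, part 2 gives the bound $th\,e^{-th/2}$ when $|\beta|\le\Lambda/2$. Otherwise $\Lambda\le2h$, and (6) gives $t\Lambda(|\Pi S|+|K|)\lesssim G$. ∎

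**Lemma 4.** *Let $d=2$ and fix $k\ne0$. Suppose $A(\eta)$ is supported where $\lambda/2\le|\xi|\le2\lambda$, and $|A|+\lambda|A'|\lesssim1$. Then the multiplier $e^{\pm it\Lambda}A$, acting in $z$, has norm*
$$\lesssim\lambda^{11/12}(t|k|)^{-1/6}\ \text{ from }L^1\text{ to }L^4,\qquad\lesssim\lambda^{2/3}(t|k|)^{-1/6}\ \text{ from }L^{4/3}\text{ to }L^4.$$

*Proof.* We have
$$\partial_\eta^2\Lambda=|k|\,\frac{3\eta^2-|\xi|^2}{|\xi|^5},\qquad\partial_\eta^3\Lambda=3|k|\eta\,\frac{3|\xi|^2-5\eta^2}{|\xi|^7}.$$
Where $\frac16\le\eta^2/|\xi|^2\le\frac12$, we have $|\partial_\eta^3\Lambda|\gtrsim|k|\lambda^{-4}$. Elsewhere, $|\partial_\eta^2\Lambda|\gtrsim|k|\lambda^{-3}$. Each set consists of a bounded number of intervals.

By van der Corput's lemma and the trivial bound $O(\lambda)$, the convolution kernel is $O(\lambda^{4/3}(t|k|)^{-1/3})$ in $L^\infty$. It is $O(\lambda^{1/2})$ in $L^2$. Interpolating gives its $L^4$ norm, which is the first claim. Interpolating between the $L^1\to L^\infty$ and $L^2\to L^2$ bounds gives the second. ∎

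**Proposition 5.** *For $t\ge0$ and $k\ne0$,*
$$[S(t)f]_{r,2}\lesssim\langle\rho k\rangle^{-7}[f]_{J,4/3}.\tag{7}$$
*In Case II,*
$$[\partial_z\Pi S(t)f]_{r,2}\lesssim\rho^{-1}\langle\rho k\rangle^{-7}[f]_{J,4/3}.\tag{8}$$
*If $d=2$ and $F=f+\partial_zg$, then*
$$[\Pi S(t)F]_{r,4}+\rho[\Pi_wS(t)F]_{r,4}\lesssim|k|^{-1/6}T^{-1/8}\langle\rho k\rangle^{-7}\big([f]_{J,1}+[g]_{J,4/3}\big).\tag{9}$$

*Proof.* For $t\le1$, all three bounds follow from $|S|\le1$ and (2), since powers of $\langle k\rangle$ only cost derivatives. Let $t\ge1$. Then (7) and (8) follow from Lemma 3, (2) and (4). To prove (9), split $S=(S-K)+K$.

*The remainder.* By Hausdorff–Young, a multiplier $m(\eta)$ maps $L^{4/3}$ to $L^4$ with norm $\lesssim\|m\|_{L^2}$. Lemma 3(4) and (4) give
$$\Big\|\langle\xi\rangle^{-28}\big(|\Pi(S-K)|+\rho|\Pi_w(S-K)|\big)\Big\|_{L^2_\eta}\lesssim T^{-1/4}\langle k\rangle^{-1}\langle\rho k\rangle^{-7}.$$
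Apply this to $(1-\Delta)^{14}\partial^\alpha F$ for $|\alpha|\le r$. The result is stronger than (9).

*The main term.* We have
$$K=e^{-(\nu+\kappa)tk^2/2}\,e^{-\mu t\eta^2/2}\sum_\pm e^{\pm it\Lambda}Q_\pm,$$
where $Q_\pm$ is the orthogonal projection onto $(\mathbf e,\pm i)$. The factor $e^{-\mu t\eta^2/2}$ is a contraction on every $L^p_z$. Both $Q_\pm$ and $\Lambda^{-1}\Pi_wQ_\pm$ are bounded, with $\eta$-derivatives $O(|\xi|^{-1})$.

Decompose smoothly into dyadic pieces $|\xi|\simeq\lambda$, where necessarily $\lambda\gtrsim|k|$. Spend two derivatives of $f$ and $g$ to gain $\langle\lambda\rangle^{-2}$, and apply Lemma 4. Apart from the common factor $e^{-(\nu+\kappa)tk^2/2}(t|k|)^{-1/6}$, the bound for $KF$ is
$$\sum_\lambda(\lambda^{11/12}+\lambda^{5/3})\langle\lambda\rangle^{-2}\lesssim1.$$
The corresponding bound for $\rho\Pi_wKF$ is
$$\rho\sum_{\lambda\gtrsim|k|}\frac{|k|}\lambda(\lambda^{11/12}+\lambda^{5/3})\langle\lambda\rangle^{-2}\lesssim\rho(|k|^{11/12}+|k|)\lesssim T^{1/24}\langle\rho k\rangle.$$
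Since $\frac16-\frac1{24}=\frac18$, this proves (9). ∎

## 4. The bootstrap

Write $vU$ for $v\otimes U$. Duhamel's formula reads
$$U(t)=S(t)U_0-\int_0^tS(t-\tau)\big(\operatorname{div}_x(vU)+\partial_z(wU)\big)\,d\tau.\tag{10}$$

Let $X(t)$ be the least constant such that, for all $k\neq0$,
$$[U]_{r,2}\le X\langle\rho k\rangle^{-5},\tag{11}$$
$$[\Pi U]_{r,4}+\rho[w]_{r,4}\le XT^{-1/30}|\rho k|^{-1/6}\langle\rho k\rangle^{-4}\qquad\text{(Cases I and II)},\tag{12}$$
$$[\partial_zu]_{r,2}\le X\rho^{-1}\langle\rho k\rangle^{-4}\qquad\text{(Case II)}.\tag{13}$$

Products of $H^N$ functions lie in $W^{N,1}$. Hence (10) gives $|\hat U|=O(\langle\xi\rangle^{1-N})$ and $|\partial_t\hat U|=O(\langle\xi\rangle^{3-N})$ on compact intervals of existence. It follows that $X$ is finite and continuous. Also $X(0)\lesssim\varepsilon$.

Assume that $X\le\varepsilon_1$ on $[0,t_*]$, where $\varepsilon\le\varepsilon_1$ and $\varepsilon_1$ is small. We will prove
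$$X(t)\lesssim\varepsilon+\varepsilon_1^2\quad\text{on }[0,t_*],\tag{14}$$
with a constant independent of $t_*$, $\varepsilon$ and $\varepsilon_1$.

## 5. Energy estimates

**Proposition 6.** *On $[0,t_*]$ we have $\|U\|_{H^N}\lesssim\varepsilon\rho^N$ and $\|U\|_{H^s}\lesssim\varepsilon\rho$.*

### Cases II and III

Let $E=\|U\|_{H^N}^2$. The pressure drops out and the linear coupling terms cancel. By (3),
$$\tfrac12E'+\nu\|\nabla_xu\|_{H^N}^2+\mu\|\partial_zu\|_{H^N}^2\lesssim\|\nabla u\|_\infty E+\|\nabla\theta\|_\infty\|\nabla u\|_{H^{N-1}}E^{1/2}.$$

In Case III, (2) and (11) give $\|\nabla U\|_\infty\lesssim\varepsilon_1/T$.

In Case II, (11) and (13) give $\|\nabla u\|_\infty+\|\nabla\theta\|_\infty^2\lesssim\varepsilon_1/T$. We absorb the factor $\|\nabla u\|_{H^{N-1}}$ into the dissipation by Young's inequality.

In both cases $E'\le C\varepsilon_1E/T$. Thus $E\lesssim\varepsilon^2T$ when $\varepsilon_1$ is small.

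### Case I

Put $\phi=\varepsilon_1T^{-1/2-1/30}$. By (2) and (12),
$$\|U\|_{W^{2,\infty}}+\rho\|\partial_xU\|_{W^{1,\infty}}+\rho\|w\|_{W^{1,\infty}}+\rho^2\|\partial_xw\|_\infty\lesssim\phi.\tag{15}$$
The functions $\phi/\rho$ and $\phi^2T^{1/30}$ are integrable on $[0,\infty)$. Incompressibility gives
$$\nabla w=\partial_xu^\perp,\qquad u^\perp=(w,-v).\tag{16}$$

**Step 1: time-dependent derivatives.** Let $Z=(Z_1,Z_2)=(\partial_x,\rho^{-1}\partial_z)$. Rescaling $z$ shows that (3) holds with $Z$ in place of $\nabla$, with the same constants. Moreover,
$$\partial_tZ^\alpha=Z^\alpha\partial_t-\alpha_2(\rho'/\rho)Z^\alpha.$$
The last term has a favorable sign in energy estimates, and we discard it.

Write $u\cdot\nabla=vZ_1+\rho wZ_2$. By (15), $\|Z(v,\rho w)\|_\infty\lesssim\phi/\rho$. Also $\|Zf\|_\infty\lesssim\phi/\rho$ for every component $f$ of $U$ or $\nabla U$. Since $\rho Z_2w=-Z_1v$,
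$$\rho\|Z^jw\|\lesssim\|Z^jv\|+\rho\|\partial_x^jw\|.$$
So for such $f$ and $|\alpha|=j\ge1$, (3) gives
$$\big\|[Z^\alpha,u\cdot\nabla]f\big\|\lesssim\frac\phi\rho\big(\|Z^jf\|+\|Z^jv\|\big)+\phi\|\partial_x^jw\|.\tag{17}$$

Steps 2 and 3 prove that
$$\sum_{|\alpha|\le N}\|Z^\alpha U\|\lesssim\varepsilon.\tag{18}$$

**Step 2: proof of (18) when $\nu>0$.** Let
$$E=\sum_{|\alpha|\le N}\|Z^\alpha U\|^2,\qquad D=\sum_{|\alpha|\le N}\|\partial_xZ^\alpha u\|^2.$$
For $1\le j\le N$ we have $\|\partial_x^jw\|\le D^{1/2}$. Therefore (17) gives
$$E'+2\nu D\lesssim(\phi/\rho)E+\phi D^{1/2}E^{1/2}.$$
Hence $E'\lesssim(\phi/\rho+\phi^2)E$, and Gronwall's inequality gives (18).

**Step 3: proof of (18) when $\nu=0<\kappa$.** With $\omega=\partial_xw-\partial_zv$,
$$(\partial_t+u\cdot\nabla)\omega=\partial_x\theta,\qquad(\partial_t+u\cdot\nabla)\nabla\theta+\nabla w=\kappa\partial_x^2\nabla\theta-\mathcal Q.$$
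By (16),
$$\mathcal Q=\nabla v\,\partial_x\theta+\nabla w\,\partial_z\theta=\partial_x(u^\perp\partial_z\theta)+\mathcal Q_1,\qquad \mathcal Q_1=\nabla v\,\partial_x\theta-u^\perp\partial_x\partial_z\theta.$$

With sums over $|\alpha|\le N-1$, set
$$E=\|U\|^2+\sum\|Z^\alpha(\omega,\nabla\theta)\|^2,\qquad D=\|\partial_x\theta\|^2+\sum\|Z^\alpha\partial_x\nabla\theta\|^2,$$
and let $W=\sum_{j=1}^{N-1}\|\partial_x^jw\|^2$. Since $\|Z^\alpha\nabla u\|=\|Z^\alpha\omega\|$ and $|Zf|\le|\nabla f|$,
$$E\simeq\sum\|Z^\alpha U\|_{H^1}^2,\qquad D\simeq\sum\|Z^\alpha\partial_x\theta\|_{H^1}^2.$$

The linear coupling terms cancel in $E'$, because $\partial_x\omega=\Delta w$. By (3) and (15),
$$\|Z^\alpha(u^\perp\partial_z\theta)\|\lesssim\phi E^{1/2},\qquad\|Z^\alpha \mathcal Q_1\|\lesssim\phi D^{1/2}+(\phi/\rho)E^{1/2}.$$
Integrate the first part of $\mathcal Q$ by parts in $x$, and use (17). This gives
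$$E'+2\kappa D\lesssim(\phi/\rho)E+\phi(D+W)^{1/2}E^{1/2}.\tag{19}$$

To control $W$, let $\mathcal C=\sum_{j=1}^{N-1}\int\partial_x^jw\,\partial_x^j\theta$. Then $|\mathcal C|\lesssim E$. For any $\nu,\kappa$, the equations give
$$
\begin{aligned}
\partial_t\hat w&=-a\hat w+\Lambda^2\hat\theta-\Lambda\,\mathbf e\cdot\widehat{u\cdot\nabla u},\\
\partial_t\hat\theta&=-b\hat\theta-\hat w-\widehat{u\cdot\nabla\theta}.
\end{aligned}\tag{20}
$$
In this step $a=0$. For $1\le j\le N-1$,
$$\|\partial_x^j\theta\|+\|\partial_x^{j+2}\theta\|\lesssim D^{1/2},\qquad\|\partial_x^j(u\cdot\nabla U)\|\lesssim\phi E^{1/2}.$$
Hence (20) gives
$$\mathcal C'+W\lesssim D+W^{1/2}D^{1/2}+\phi(D+W)^{1/2}E^{1/2},$$
and so $\mathcal C'+\frac12W\lesssim D+\phi^2E$.

For a small fixed $c_1>0$ we have $E+c_1\mathcal C\simeq E$. Combining the last bound with (19) and Young's inequality,
$$(E+c_1\mathcal C)'\lesssim(\phi/\rho+\phi^2)E.$$
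This proves (18).

**Step 4: the uniform $H^s$ bound.** For either value of $\nu$, (18) gives
$$\|U\|_{H^N}\lesssim\varepsilon\rho^N,\qquad\|\partial_x^{N-s}U\|_{H^s}\lesssim\varepsilon\rho^s.\tag{21}$$

Now set
$$E=\|U\|_{H^s}^2,\qquad D=\nu\|\partial_xu\|_{H^s}^2+\kappa\|\partial_x\theta\|_{H^s}^2,\qquad Y=\|\partial_xU\|_{H^{s-1}}.$$
By (16), $\|\nabla^jw\|\lesssim Y$ for $1\le j\le s$. Apply (3) separately to $v\partial_xU$ and $w\partial_zU$. At order zero use $\|w\partial_zU\|\le\|w\|_\infty E^{1/2}$. With (15), this gives
$$\|u\cdot\nabla U\|_{H^{s-1}}+\sum_{|\alpha|\le s}\big\|[\partial^\alpha,u\cdot\nabla]U\big\|\lesssim\mathcal R:=\phi Y+(\phi/\rho)E^{1/2}.$$
In particular,
$$E'+2D\lesssim\mathcal RE^{1/2}.\tag{22}$$

Let $m=|\xi|^2\langle\xi\rangle^{2s-2}\langle k\rangle^{-2}$, and define
$$\mathcal C=\operatorname{Re}\int m\,\hat w\,\overline{\hat\theta}\,d\xi,\qquad Y_f^2=\int\frac{k^2}{\langle k\rangle^2}\langle\xi\rangle^{2s-2}|\hat f|^2\,d\xi.$$
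Then $|\mathcal C|\lesssim E$ and $Y_U^2=Y_u^2+Y_\theta^2$. We have $|\hat w|=\Lambda|\hat u|$, and
$$m\Lambda^2=\frac{k^2}{\langle k\rangle^2}\langle\xi\rangle^{2s-2},\qquad m\Lambda k^2\le|k|\langle\xi\rangle^s\cdot\frac{|k|}{\langle k\rangle}\langle\xi\rangle^{s-1},\qquad m\Lambda\le\langle\xi\rangle^{2s-1}.$$
In the middle bound, place the first factor on an unknown that has dissipation. Then (20) yields
$$|\mathcal C'-Y_\theta^2+Y_u^2|\lesssim D^{1/2}Y_U+\mathcal RE^{1/2}.$$

If $\nu>0$, then $Y_u^2\lesssim D$, and we put $\iota=-1$. If $\nu=0$, then $Y_\theta^2\lesssim D$, and we put $\iota=1$. In both cases,
$$\iota\,\mathcal C'+\tfrac12Y_U^2\lesssim D+\mathcal RE^{1/2}.$$
For small $c_1$, the energy $\mathcal E=E+c_1\iota\,\mathcal C$ is comparable to $E$. By (22),
$$\mathcal E'+\tfrac12c_1Y_U^2\lesssim\phi YE^{1/2}+(\phi/\rho)E.$$

Split $Y$ at $|k|=T^{1/60}$ and use (21). Since $N=31s+60$,
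$$Y\lesssim T^{1/60}Y_U+\varepsilon T^{s/2-(N-s)/60}=T^{1/60}Y_U+\varepsilon T^{-1}.$$
Young's inequality now gives
$$\mathcal E'\lesssim(\phi^2T^{1/30}+\phi/\rho)\mathcal E+\varepsilon^2T^{-2}.$$
Hence $\|U\|_{H^s}\lesssim\varepsilon$. This proves Proposition 6. ∎

## 6. Proof of Theorem 1

**Step 1: recovering derivatives.** Proposition 6 gives $\|u\otimes U\|_{W^{s,1}}\lesssim\varepsilon^2T$. By (10) and $|S|\le1$,
$$|\hat U(t,\xi)|\lesssim\varepsilon T^2\langle\xi\rangle^{1-s}.$$

Let $f$ be a component of $U$, let $p\in\{2,4\}$, and put $R=T^{1/(240(J+1))}$. Split $f$ with a smooth frequency cutoff equal to one on $|\xi|\le R$ and supported in $|\xi|\le2R$.

For fixed $k$, the cutoff multiplied by $\xi^\alpha$ has a kernel of $L^1_z$ norm $O(R^{|\alpha|})$. So the low part contributes $O(T^{1/240}[f]_{0,p})$ to $[f]_{J+1,p}$. By the choice of $s$, the high part contributes at most a constant times
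$$\big\|\langle\xi\rangle^{J+2}\hat f\,\mathbf 1_{|\xi|\ge R}\big\|_{L^2_\eta}\lesssim\varepsilon T^2R^{J+9-s}\langle k\rangle^{-5}\le\varepsilon T^{-4}\langle k\rangle^{-5}.$$
Thus
$$[f]_{J+1,p}\lesssim T^{1/240}[f]_{0,p}+\varepsilon T^{-3/2}\langle\rho k\rangle^{-5}.\tag{23}$$

**Step 2: the nonlinear terms.** We claim that
$$[vU]_{J+1,4/3}+\rho[wU]_{J+1,4/3}\lesssim\varepsilon_1^2T^{-21/40}\langle\rho k\rangle^{-4},\tag{24}$$
and that, if $d=2$,
$$[vU]_{J+1,1}\lesssim\varepsilon_1^2T^{-59/120}\langle\rho k\rangle^{-5}.\tag{25}$$

Use the product bound in (2). For (24), put $v$ or $w$ in $L^4_z$ and $U$ in $L^2_z$. For (25), put both factors in $L^2_z$. By (23), the extra derivatives cost $T^{1/120}$ in total. The substitution $y=\rho k$ in the convolution gives a factor $\rho^{-n}$.

For $d=2$, the claims follow from (11), (12), the identity $\frac1{30}-\frac1{120}=\frac1{40}$, and
$$\big(|y|^{-1/6}\langle y\rangle^{-4}\big)*\langle y\rangle^{-5}\lesssim\langle y\rangle^{-4},\qquad\langle y\rangle^{-5}*\langle y\rangle^{-5}\lesssim\langle y\rangle^{-5}.$$

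For $d=3$, (11) gives $[v]_{0,4}\lesssim\varepsilon_1\langle\rho k\rangle^{-5}$. Since $\partial_z\tilde w=-ik\cdot\tilde v$,
$$[w]_{0,4}\lesssim\|\tilde w\|_{L^2_z}^{3/4}\|\partial_z\tilde w\|_{L^2_z}^{1/4}\lesssim\varepsilon_1T^{-1/8}\langle\rho k\rangle^{-4}.$$
The convolution now gives $T^{-1}$. So (24) holds with the better factor $T^{-5/8+1/120}$.

**Step 3: a time integral.** For $0\le\sigma<1$, $0\le\gamma\ne1$ and $0\le\ell\le5$, let
$$\mathcal I(\sigma,\gamma,\ell)=\int_0^t(1+t-\tau)^{-\sigma}\big\langle\sqrt{1+t-\tau}\,k\big\rangle^{-7}(1+\tau)^{-\gamma}\big\langle\sqrt{1+\tau}\,k\big\rangle^{-\ell}d\tau.$$
Then
$$\mathcal I(\sigma,\gamma,\ell)\lesssim T^{-\sigma+(1-\gamma)_+}\langle\rho k\rangle^{-\ell-2+2\sigma}.\tag{26}$$
Indeed, the range $\tau\le t/2$ contributes $O(T^{-\sigma+(1-\gamma)_+}\langle\rho k\rangle^{-7})$. The range $\tau\ge t/2$ contributes
$$O\big(T^{-\gamma}\langle\rho k\rangle^{-\ell}\min(T,|k|^{-2})^{1-\sigma}\big),$$
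and $\min(T,|k|^{-2})\simeq T\langle\rho k\rangle^{-2}$.

**Step 4: closing the bootstrap.** By Proposition 5, the term $S(t)U_0$ in (10) satisfies (11)–(13) with $X\lesssim\varepsilon$.

For the Duhamel term, use (7), (8) and (24). For $\sigma\in\{0,\frac12\}$, (26) gives
$$|k|\,\mathcal I(\sigma,\tfrac{21}{40},4)+\mathcal I(\sigma,\tfrac{41}{40},4)\lesssim T^{-\sigma}\langle\rho k\rangle^{-5+2\sigma}.$$
So the Duhamel term satisfies (11) and (13) with $X\lesssim\varepsilon_1^2$.

For (12), apply (9) with $f=\partial_x(vU)$ and $g=wU$, and use (25) and (24). Take $\sigma=\frac18$ for $\Pi U$ and $\sigma=\frac58$ for $w$. By (26),
$$|k|^{-1/6}\Big(|k|\,\mathcal I(\sigma,\tfrac{59}{120},5)+\mathcal I(\sigma,\tfrac{41}{40},4)\Big)\lesssim|k|^{-1/6}T^{-\sigma+1/120}\langle\rho k\rangle^{-4}.$$
Since $|k|^{-1/6}T^{-1/8+1/120}=|\rho k|^{-1/6}T^{-1/30}$, the Duhamel term satisfies (12) with $X\lesssim\varepsilon_1^2$.

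This proves (14). Let $C_*\ge1$ exceed the constants in (14) and in $X(0)\lesssim\varepsilon$, and take $\varepsilon_1=3C_*\varepsilon$. For small $\varepsilon$, the bound $X\le3C_*\varepsilon$ improves to $X\le2C_*\varepsilon$. By continuity it holds throughout the interval of existence. Proposition 6 then shows that the solution is global.

The stated decay rates follow from (11), (12), (2) and Plancherel's theorem. ∎

## 7. Proof of Theorem 2

For fixed $\tau$ we have $wU\in W^{N,1}$. Hence $k\mapsto\widetilde{wU}(\tau,k,\cdot)$ is continuous into $W^{J+1,4/3}(\mathbb R)$, and (24) also holds at $k=0$. The time integral defining $\mathcal M$ therefore converges in $W^{J+1,4/3}(\mathbb R)$. In particular, $\mathcal M\in H^{10}(\mathbb R)$.

Fix $y\in\mathbb R^n\setminus\{0\}$ and put $\xi_t=(y/\sqrt t,\eta)$.

**The propagator.** For fixed $\tau\ge0$ and $\eta\ne0$, we claim that
$$S(t-\tau,\xi_t)-S(t,\xi_t)\to0\qquad(t\to\infty).\tag{27}$$

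If $\mu=0$, the difference is at most $\tau(a+b+\Lambda)$, which tends to zero. Lemma 3(2) also gives $S(t,\xi_t)-K(t,\xi_t)\to0$.

If $\mu>0$, then $a\to\mu\eta^2$, $tb=\kappa|y|^2$ and $t\Lambda^2\to|y|^2/\eta^2$. One eigenvalue of the linearized system is
$$-h+\Gamma=-b-\frac{\Lambda^2}{a-b}+O(t^{-2}).$$
Its spectral projection $\frac12(1+B/\Gamma)$ tends to the projection $\Pi_\theta$ onto the temperature. The other eigenvalues tend to $-\mu\eta^2$. So both terms in (27) tend to $e^{-|y|^2(\kappa+\mu^{-1}\eta^{-4})}\Pi_\theta$.

**The profile.** Evaluate (10) at $\xi_t$. By (24), the horizontal flux contributes
$$O\Big(|y|\,t^{-1/2}\int_0^t(1+\tau)^{-21/40}d\tau\Big)=o(1)$$
in $L^2_\eta$.

The integrand of the vertical flux is $O((1+\tau)^{-41/40})$ in $L^2_\eta$, uniformly in $t$. We may therefore use dominated convergence, together with (27), $|S|\le1$ and continuity at $k=0$. The $w$-component of the input drops out in the limit, because $|\mathbb Pe_d|=\Lambda\to0$. We obtain
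$$\big\|\hat U(t,\xi_t)-S(t,\xi_t)\widehat{\mathcal M}\big\|_{L^2_\eta}\to0.$$
The limits of $S$ found above then give
$$\big\|(\hat U-\widehat U_\infty)(t,\xi_t)\big\|_{L^2_\eta}\to0.$$

By (11) and $\mathcal M\in H^{10}$, this last norm is $O(\langle y\rangle^{-5})$, uniformly in $t\ge1$. Hence
$$t^{n/2}\|U-U_\infty\|^2=(2\pi)^{-d}\int\big\|(\hat U-\widehat U_\infty)(t,\xi_t)\big\|_{L^2_\eta}^2\,dy\to0.$$

**The limit.** If $\mu>0$, then $t^{n/4}\|U_\infty(t)\|$ does not depend on $t$. It is positive when $\mathcal M_\theta\ne0$.

If $\mu=0$, split $\widehat{\mathcal M}_v$ into parts parallel and orthogonal to $y$. Since $e^{tB_0}$ is a rotation,
$$|\widehat U_\infty(t,\xi_t)|^2\to e^{-(\nu+\kappa)|y|^2}\big(|\widehat{\mathcal M}_\theta|^2+|\widehat{\mathcal M}_v^{\parallel}|^2\big)+e^{-2\nu|y|^2}|\widehat{\mathcal M}_v^{\perp}|^2.$$
The last term is absent when $d=2$. Integrating in $(y,\eta)$ shows that $L$ exists and is positive when $\mathcal M_\theta\ne0$. It also gives the stated formula in Case I.

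Finally, suppose $\mathcal M_\theta=0$. Then $\int\theta_0\,dx=\partial_zF$ for some $F\in W^{1,4/3}(\mathbb R)$. Such an $F$ vanishes at $\pm\infty$, so $\int_{\mathbb R^d}\theta_0=0$. ∎
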